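# A short proof of equilibrium in the Kyle model with quadratic penalties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Çetin's equilibrium theorem for the continuous-time Kyle model with a quadratic penalty on the trading rate. It covers every non-constant asset value with finite variance, and it includes the existence of the potentials that define the equilibrium. The potentials come from a Cauchy sequence in $L^2$, rationality of prices from Bayes' rule, and optimality from the tangent-line inequality for a convex function.

## 1. The theorem

The model is that of [1]. The asset value $V$ is non-constant, has law $\Pi$, and satisfies $EV^2<\infty$. It is independent of a standard Brownian motion $B$ on $[0,1]$. Fix $c,\sigma>0$ and put $\hat c=c\sigma^2$. The insider's filtration $(\mathcal F_t)$ is the augmented filtration of $(B,V)$. We write $E^v$ for expectation when $V$ is fixed at $v$.

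A *pricing rule* is a function $H\in C^{1,2}([0,1)\times\mathbb R)\cap C([0,1]\times\mathbb R)$ that is strictly increasing in its second variable. A progressively measurable trading rate $\alpha$ produces the demand, price and insider wealth

$$
Y_t=\sigma B_t+\int_0^t\alpha_s\,ds,\qquad S_t=H(t,Y_t),\qquad
W(\alpha)=\int_0^1\Big((V-S_t)\alpha_t-\frac c2\alpha_t^2\Big)dt .
$$

The rate is *admissible* if $E^v\int_0^1(S_t^2+\alpha_t^2)\,dt<\infty$ for every $v\in\operatorname{supp}\Pi$.

A pricing rule and an admissible rate form an *equilibrium* if $S_t=E[V\mid\mathcal F^Y_t]$ and, for every $v\in\operatorname{supp}\Pi$, the rate maximises $E^vW$ among admissible rates.

The noise traders hold the position $\sigma B$, so their final wealth is

$$
N=\lim_{t\uparrow1}\Big(\sigma B_t(V-S_t)+\sigma\int_0^tB_s\,dS_s\Big).
$$

**Theorem.**

**(A)** *There are Borel functions $\phi,\Psi:\mathbb R\to\mathbb R$ such that $K(y,v)=\exp\big((yv-\phi(y)-\Psi(v))/\hat c\big)$ satisfies*

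$$
E\,K(\sigma B_1,v)=1\quad\text{for all }v,\qquad E\,K(y,V)=1\quad\text{for all }y. \tag{1}
$$

**(B)** *Any such $\phi,\Psi$ are smooth. Put*

$$
\rho(t,y,v)=E\,K(y+\sigma B_{1-t},v),\qquad H(t,y)=\int v\,\rho(t,y,v)\,\Pi(dv).
$$

*The equation*

$$
Y^*_t=\sigma B_t+\int_0^t\alpha^*_s\,ds,\qquad \alpha^*_t=\sigma^2\frac{\rho_y}{\rho}(t,Y^*_t,V), \tag{2}
$$

*has a unique strong solution, and $(H,\alpha^*)$ is an equilibrium. Moreover:*

1. *$P(V\in dv\mid\mathcal F^{Y^*}_t)=\rho(t,Y^*_t,v)\,\Pi(dv)$, and $Y^*/\sigma$ is a Brownian motion in its own filtration.*
2. *The insider's expected profit is $E^vW(\alpha^*)=\Psi(v)+E\phi(\sigma B_1)$.*
3. *The noise traders' expected loss is $-EN=\sigma^2E\phi''(Y^*_1)<\infty$.*
4. *If $Q^v$ is the law of $Y^*/\sigma$ given $V=v$ and $\mathbb W$ is Wiener measure, the expected penalty is*
$$
\frac c2E^v\!\int_0^1(\alpha^*_t)^2dt=\hat c\,\operatorname{Ent}(Q^v\,|\,\mathbb W)=v\Psi'(v)-\Psi(v)-E^v\phi(Y^*_1)<\infty .
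$$
5. *$c\alpha^*_t=E^v[v-H(1,Y^*_1)\mid\mathcal F_t]$, and every admissible $\alpha$ satisfies*
$$
E^vW(\alpha)\le E^vW(\alpha^*)-\frac c2E^v\!\int_0^1(\alpha_t-\alpha^*_t)^2dt .
$$

## 2. Previous work and what is new

**Known results.** The model without penalties is due to Kyle [3] and Back [4].

Part (B) with items 1–4 is the main theorem of Çetin [1, Theorem 5.1]. There it is conditional on the existence of a fixed point with certain regularity and integrability properties, and item 3 needs a further hypothesis on differentiating under an expectation. The fixed point is obtained for bounded $V$ and for Gaussian $V$ [1, Theorems 4.1 and 5.2].

Every such fixed point is covered by (B). It satisfies the first equation of (1), which also defines $\Psi$ off the support of $\Pi$. It satisfies the second up to a constant factor, and Tonelli's theorem forces that factor to be $1$. Conversely, a solution of (1) normalised by $\phi(0)=0$ is a fixed point.

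The journal version [2] treats general asset distributions through entropic optimal transport. It also identifies the trading rate as a multiple of the insider's forecast of the final mispricing, as in item 5. Indeed, (1) is a Schrödinger system, so (A) follows from the theory that goes back to Csiszár [5]; see Nutz [6, Theorem 4.2]. The usual proof constructs an entropy-minimising coupling, approximates it by problems with finitely many constraints, and recovers the potentials in the limit.

Acciaio and Çetin [7] relate these equilibria to Schrödinger bridges of possibly killed diffusions. Qiao and Zhang [8] characterise equilibria with bounded trading rates by forward–backward SDEs, which they solve on short horizons.

**What is new.** The contribution is the proof. Beyond elementary integration and martingale facts, it uses only Itô's formula, Girsanov's theorem and Peano's existence theorem. It uses no result from [1], [2] or optimal transport.

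| Task | Earlier route | This paper |
|---|---|---|
| Potentials | Iteration and compactness for bounded $V$; entropic transport in general | Inequality (3), applied twice |
| Strong solution | A cited SDE theorem | A monotone ODE, path by path |
| Rational prices | A filtering theorem and a quadratic BSDE estimate | Bayes' rule |
| Optimality | HJB equation, value function and supermartingale argument | A tangent line to $\phi$ |

The proof also removes the extra hypothesis in item 3. It gives the inequality in item 5, and hence uniqueness of the insider's best response. Step 4 proves admissibility at massless endpoints of $\operatorname{supp}\Pi$, which the convexity argument in [1] does not reach.

The detailed comparison is with [1]. I know [2] only through its abstract and the account in [7].

**Borrowed ideas.** The geometric-mean argument in Section 3 is the one Csiszár and Matúš [9] use for reverse information projections. Passing to the limit in a product form is standard [6]. The first identity in (7) is Back's device [4]. The drift in (2) is that of Doob's $h$-transform, and its relation to entropy is due to Föllmer [10]. Bayes' rule is used for Kyle models in [7, 8].

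**Normalisation.** Divide $Y,\alpha$ by $\sigma$, divide $V,S$ by $c\sigma$, and replace $\phi,\Psi$ by $\phi(\sigma\,\cdot)/\hat c$ and $\Psi(c\sigma\,\cdot)/\hat c$. This divides $W$ and $N$ by $\hat c$ and reduces every assertion to the case $c=\sigma=1$, which we now assume. Let $\gamma$ be the standard Gaussian law.

## 3. Proof of (A)

Let $m=\gamma\otimes\Pi$. Let $\mathcal E$ be the set of functions $r(y,v)=e^{yv-f(y)-g(v)}$ with real-valued $f\in L^1(\gamma)$ and $g\in L^1(\Pi)$. Put

$$
L(r)=\int\log r\,dm,\qquad \ell=\sup\Big\{L(r):r\in\mathcal E,\ \int r\,dm=1\Big\}.
$$

Jensen's inequality gives $\ell\le0$. Since $EV^2<\infty$, the bounded function $e^{-(y-v)^2/2}$ belongs to $\mathcal E$, so $\ell>-\infty$. Dividing $r$ by its integral, when that is finite, shows that

$$
\int r\,dm\ \ge\ e^{L(r)-\ell}\qquad\text{for all }r\in\mathcal E. \tag{3}
$$

Choose probability densities $r_n\in\mathcal E$ with $L(r_n)\to\ell$.

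*Convergence.* Applying (3) to $\sqrt{r_nr_k}\in\mathcal E$ gives

$$
\int(\sqrt{r_n}-\sqrt{r_k})^2dm\le2-2e^{(L(r_n)+L(r_k))/2-\ell}\longrightarrow0 .
$$

So $\sqrt{r_n}$ converges in $L^2(m)$, and $r_n$ converges in $L^1(m)$ to a probability density $r$. Pass to a subsequence that also converges almost everywhere.

*Marginals.* Let $u$ be a bounded Borel function of $y$ alone or of $v$ alone. Applying (3) to $r_ne^{\varepsilon u}$ and letting $n\to\infty$ gives

$$
\int re^{\varepsilon u}\,dm\ge e^{\varepsilon\int u\,dm}\qquad(\varepsilon\in\mathbb R).
$$

Equality holds at $\varepsilon=0$, so the derivatives there agree: $\int ur\,dm=\int u\,dm$. Thus $r\,dm$ has marginals $\gamma$ and $\Pi$.

*Product form.* By Fubini's theorem, choose $(y_0,v_0)$ with $0<r(y_0,v_0)<\infty$ such that $r_n\to r$ at this point, $\gamma$-a.e. on the line $v=v_0$, and $\Pi$-a.e. on the line $y=y_0$. Let $n\to\infty$ in the identity

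$$
r_n(y,v)=e^{(y-y_0)(v-v_0)}\,\frac{r_n(y,v_0)\,r_n(y_0,v)}{r_n(y_0,v_0)} .
$$

This gives $r=e^{yv}p(y)q(v)$ a.e., with finite Borel functions $p,q\ge0$. For all real $y,v$ define

$$
\phi(y)=\log\int e^{yv}q(v)\,\Pi(dv),\qquad \Psi(v)=\log\int e^{yv-\phi(y)}\,\gamma(dy).
$$

The first marginal condition says that $pe^{\phi}=1$ $\gamma$-a.e. So the convex function $\phi$ is finite almost everywhere, and hence everywhere. It has an affine minorant, so $\Psi$ is finite everywhere too. The second marginal condition says that $q=e^{-\Psi}$ $\Pi$-a.e. The two definitions are now exactly (1). ∎

## 4. Proof of (B)

We use Chebyshev's inequality for monotone functions twice, in the following form.

> **(M)** Let $\mu$ be a probability measure on $\mathbb R$. Let $g\in L^1(\mu)$ and $w\ge0$ be monotone, with $\int w\,d\mu=1$. Then $\int gw\,d\mu\ge\int g\,d\mu$ if they are monotone in the same direction. The inequality is reversed if the directions are opposite.

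To see this, integrate $(g-g(x_0))(w-1)$, which has constant sign when $x_0$ is a point where $w$ crosses $1$.

### Step 1. Regularity

By (1), $e^\phi$ and $e^\Psi$ are Laplace transforms that are finite on all of $\mathbb R$. They are therefore smooth and can be differentiated under the integral sign. Thus $\Psi'(v)=\int yK(y,v)\,\gamma(dy)$, while $h:=\phi'$ and $h'$ are the mean and variance of $K(y,v)\,\Pi(dv)$. In particular,

$$
h'>0,\qquad \int(h^2+h')\,d\gamma=EV^2,\qquad K_y=(v-h)K. \tag{4}
$$

Since $h$ is monotone,

$$
(h(y)-h(0))^2\,\gamma\big([|y|,|y|+1]\big)\le\int(h-h(0))^2d\gamma<\infty,
$$

so $h(y)=O(e^{(|y|+1)^2/4})$. Convexity of $\phi$ gives $K(y,v)\le K(0,v)e^{(v-h(0))y}$. Hence

$$
\phi,\ h,\ K,\ K_y\ \text{ are }\ O(e^{y^2/3}),\quad\text{locally uniformly in }v. \tag{5}
$$

For each of these four functions $f$, consider the heat extension $(t,y)\mapsto Ef(y+B_{1-t})$. By (5) and dominated convergence, it is jointly continuous in $(t,y,v)$ up to and including $t=1$. For $t<1$ it is smooth in $(t,y)$ and is annihilated by $\partial_t+\frac12\partial_{yy}$. The extensions of $h$ and $K_y$ are the $y$-derivatives of those of $\phi$ and $K$.

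The extension of $K$ is $\rho>0$, and the extension of $h$ is $H$ by Fubini's theorem. Fubini applies because, for $t<1$, both $\int|v|K(\cdot,v)\,\Pi(dv)$ and the $\gamma$-density of $y+B_{1-t}$ lie in $L^2(\gamma)$. Since $h$ is strictly increasing, $H$ is a pricing rule.

### Step 2. Solving (2)

The continuous function $b=\rho_y/\rho$ is nonincreasing in $y$. Indeed, $b=v-h$ at $t=1$. For $t<1$, (4) gives $b(t,y,v)=v-\int h\,d\nu_y$, where $\nu_y$ is the probability measure proportional to

$$
K(x,v)\,e^{-(x-y)^2/(2(1-t))}\,dx .
$$

For $y'>y$ the density $d\nu_{y'}/d\nu_y$ is increasing, so (M) gives the claim.

Fix $v$ and a continuous path $x$, and put $G(t,z)=b(t,x_t+z,v)$. Consider the ODE $\dot\theta_t=G(t,\theta_t)$ with $\theta_0=0$. Since $G$ is nonincreasing in $z$, every solution $\theta$ and every $C^1$ function $\eta$ satisfy

$$
\frac d{dt}|\theta_t-\eta_t|\le|G(t,\eta_t)-\dot\eta_t|\quad\text{a.e.} \tag{6}
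$$

Taking $\eta=0$ bounds $\theta$, so Peano's local solution extends to $[0,1]$. Now take for $\eta$ a solution with the same or other data $(x,v)$. Then (6) shows that $\theta$ is unique, that it depends continuously on $(x,v)$, and that $\theta_t$ depends on $x$ only through $x|_{[0,t]}$.

Write $\Gamma(x,v)=x+\theta$. Then $Y^*=\Gamma(B,V)$ is the unique strong solution of (2). Equation (2) also recovers $B$ from $(Y^*,V)$, so $(Y^*,V)$ generates $(\mathcal F_t)$.

### Step 3. The law of the demand, and rational prices

Fix $v$, and let $Y=B+\int_0^\cdot\alpha_t\,dt$ be any demand process. Apply Itô's formula to the heat extension of $\phi$ and to $\log\rho$, and let $t\uparrow1$. Since $\rho(0,0,v)=1$, we obtain

$$
\begin{aligned}
\phi(Y_1)&=E\phi(B_1)+\int_0^1H(t,Y_t)\,dY_t,\\
\log K(Y_1,v)&=\int_0^1b(t,Y_t,v)\,dY_t-\frac12\int_0^1b(t,Y_t,v)^2\,dt .
\end{aligned}\tag{7}
$$

For $Y=B$, the second identity shows that $K(B_1,v)$ is a stochastic exponential. It has mean one by (1). By Girsanov's theorem, $\beta=B-\int_0^\cdot b(t,B_t,v)\,dt$ is a Brownian motion under the measure with density $K(B_1,v)$. Since $B=\Gamma(\beta,v)$, the law of $Y^*$ given $V=v$ is

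$$
Q^v(dx)=K(x_1,v)\,\mathbb W(dx). \tag{8}
$$

Consequently $(Y^*|_{[0,t]},V)$ has density $\rho(t,x_t,v)$ with respect to $\mathbb W\otimes\Pi$. By (1), this density integrates to $1$ against $\Pi(dv)$. So $Y^*$ has law $\mathbb W$, and by Bayes' rule the conditional law of $V$ given $Y^*|_{[0,t]}$ is $\rho(t,Y^*_t,v)\,\Pi(dv)$. The usual augmentation of a Brownian filtration adds only null sets. This proves item 1, and hence

$$
H(t,Y^*_t)=E[V\mid\mathcal F^{Y^*}_t]. \tag{9}
$$

Bayes' rule applied to (8), together with $K_y=(v-h)K$, also gives

$$
E^v[v-h(Y^*_1)\mid\mathcal F_t]=\frac{\rho_y}{\rho}(t,Y^*_t,v)=\alpha^*_t. \tag{10}
$$

### Step 4. Admissibility

Fix $v$. By (9), item 1 and Jensen's inequality, $E(v-H(t,B_t))^2\le E(v-V)^2$. We claim that there is a finite $C_v$ such that, for all $t\in[0,1]$,

$$
E^v\big(v-H(t,Y^*_t)\big)^2=E\Big[\rho(t,B_t,v)\big(v-H(t,B_t)\big)^2\Big]\le C_v\,E(v-V)^2. \tag{11}
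$$

The equality follows from (8). For the inequality there are two cases.

- If $h(y_0)=v$ for some $y_0$, then $K(\cdot,v)$ is maximal at $y_0$ by (4). So $\rho(\cdot,\cdot,v)\le K(y_0,v)=:C_v$.
- Otherwise $v-h$ has constant sign. Then $\rho(t,\cdot,v)$ and $(v-H(t,\cdot))^2$ are monotone in opposite directions, and (M) gives $C_v=1$.

At $t=1$, (11) says that $v-h(Y^*_1)$ is square integrable given $V=v$. By (10), $E^v(\alpha^*_t)^2$ is then bounded in $t$. Together with (11), this shows that $\alpha^*$ is admissible.

### Step 5. Optimality

Let $\alpha$ be admissible, with demand $Y$. Then $\int_0^1H(t,Y_t)\,dB_t$ has mean zero and $\int_0^1H(t,Y_t)\alpha_t\,dt$ is integrable. The first identity in (7) therefore shows that $\phi(Y_1)$ is integrable and that

$$
E^vW(\alpha)=E\phi(B_1)+E^v\Big[vY_1-\phi(Y_1)-\frac12\int_0^1\alpha_t^2\,dt\Big]. \tag{12}
$$

Put $\delta=\alpha-\alpha^*$. The convex function $\phi$ lies above its tangent at $Y^*_1$, so

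$$
vY_1-\phi(Y_1)\le vY^*_1-\phi(Y^*_1)+\big(v-h(Y^*_1)\big)\int_0^1\delta_t\,dt .
$$

Both factors in the last term are square integrable. By (10), its expectation is $E^v\int_0^1\alpha^*_t\delta_t\,dt$. Hence

$$
E^vW(\alpha)-E^vW(\alpha^*)\le E^v\!\int_0^1\Big(\alpha^*_t\delta_t-\frac12\alpha_t^2+\frac12(\alpha^*_t)^2\Big)dt=-\frac12E^v\!\int_0^1\delta_t^2\,dt .
$$

With (9) and (10), this proves item 5 and shows that $(H,\alpha^*)$ is an equilibrium.

### Step 6. The formulas

For $Y=Y^*$, the second identity in (7) reads

$$
\log K(Y^*_1,v)=\int_0^1\alpha^*_t\,dB_t+\frac12\int_0^1(\alpha^*_t)^2dt .
$$

The stochastic integral has mean zero by Step 4, so

$$
\frac12E^v\!\int_0^1(\alpha^*_t)^2dt=E^v\log K(Y^*_1,v)=E^v[vY^*_1-\phi(Y^*_1)]-\Psi(v). \tag{13}
$$

By (8), the middle term is $\operatorname{Ent}(Q^v\,|\,\mathbb W)$, and $E^vY^*_1=\Psi'(v)$. This is item 4. Substituting (13) into (12) gives item 2.

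Finally, for $t<1$, integration by parts against the heat kernel gives $H_y(t,y)=Eh'(y+B_{1-t})$. This is legitimate because $h'>0$ and the boundary terms vanish by (5). Since $Y^*$ has law $\mathbb W$, Tonelli's theorem and (4) give

$$
EH_y(t,Y^*_t)=\int h'\,d\gamma=E\phi''(Y^*_1)<\infty .
$$

With $S_t=H(t,Y^*_t)$, Itô's product rule gives

$$
N=B_1V-\int_0^1S_t\,dB_t-\int_0^1H_y(t,Y^*_t)\,dt .
$$

The first term has mean zero by independence. So does the second, because $ES_t^2\le EV^2$ by (9). Thus $-EN=E\phi''(Y^*_1)$, which is item 3. ∎
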